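\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bd}{{\bf d}}
\newcommand{\force}{{\bf f}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\II}{{\rm II}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Gluing spheres with prescribed fluxes}
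\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\em Abstract: we give a short proof of the existence of constant mean curvature surfaces with Delaunay ends modelled on a balanced graph. Only round spheres and catenoids are glued. One contraction mapping yields the surfaces, their smooth dependence on the necksize, and the asymptotics of their ends.}
\medskip

\section{Introduction}
In \cite{kapouleas}, Kapouleas associated complete surfaces of constant mean curvature one (CMC-1) to balanced weighted graphs in $\R^3$, by placing a sphere at each vertex and a piece of Delaunay surface along each edge or ray. Breiner and Kapouleas \cite{BK} refined the construction and obtained embeddedness for a large class of graphs. Traizet \cite{traizet} obtained such surfaces with loop groups, and Theorem \ref{thm-main} below is the main theorem of that paper. He later gave a simpler loop group proof for planar graphs \cite{coplanar}. Gluing constructions which start from other data can be found in \cite{kleene,MP,MPP}.
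\medskip

These proofs are long. In \cite{BK,kapouleas} the linearized equation is studied on degenerating Delaunay surfaces. In \cite{traizet} several monodromy and regularity problems are solved, and the ends are controlled by results from other papers. Our purpose is to derive the whole theorem from Schauder estimates and the contraction principle. Three choices make this short.
\begin{enumerate}
\item No Delaunay surface is used as a building block. We keep the infinitely many round spheres along the rays, and join any two consecutive spheres by a catenoid in the crudest way. There is then only one kind of neck.
\item The flux through every neck is prescribed exactly. This removes the obstruction on all spheres at once, and leaves finitely many equations on the graph.
\item The contraction only couples neighbouring spheres, and on a straight chain it commutes with rotations. This alone forces the ends to be Delaunay.
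\end{enumerate}

Several ingredients are borrowed. Solving modulo a substitute kernel, which balancing then removes, is the method of \cite{kapouleas}, and the flux is Kusner's \cite{KKS}. Translating necks relative to spheres to gain decay is a form of the dislocations of \cite{BK}. Weights with exponent between $1$ and $2$, with the low Fourier modes treated apart, are used by Mazzeo and Pacard \cite{MP}. Catenoidal connected sums appear in \cite{MPP}, and chains of spheres joined by catenoids in \cite{BM}. Infinitely many necks are handled in spaces of bounded sequences, for minimal surfaces, in \cite{CT,MT}. The second half of the proof of Proposition \ref{prop-closing} is the energy argument of tensegrity theory \cite{connelly}.

\tableofcontents

\section{Main result}
\subsection{Weighted graphs}
The definitions in this section are those of \cite{traizet}.
\begin{definition}
A weighted graph $\Gamma$ consists of vertices $\bv_1,\dots,\bv_N\in\R^3$, of edges $[\bv_i,\bv_j]$ indexed by a set $I$ of pairs $i<j$, and of rays $R_1,\dots,R_n$, which are half-lines starting at vertices. Edges and rays carry non-zero real weights $\tau_{ij}$ and $\tau_k$.
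\end{definition}
We write $\ell_{ij}$ for the length of an edge, $\bu_{ij}=(\bv_j-\bv_i)/\ell_{ij}$ for its direction, and $\bu_k$ for the unit vector along $R_k$. As is implicit in \cite{traizet}, the edges and rays leaving one vertex have distinct directions.

Suppose that every $\ell_{ij}$ is an even integer. Put a unit sphere around each vertex, and around each point of an edge or ray whose distance to the initial vertex is even. The union of these spheres is called $M_0$.

\subsection{Forces and non-degeneracy}
The force $\force_i$ is the sum of the vectors $\tau\bu$ over the edges and rays at $\bv_i$, where $\tau$ is the weight and $\bu$ the unit vector pointing away from $\bv_i$.
\begin{definition}
$\Gamma$ is balanced if all forces vanish. It is non-degenerate if $\big((\force_i),(\ell_{ij})\big)\in\R^{3N}\times\R^I$ has surjective differential as a function of the vertices, the directions of the rays, and the weights.
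\end{definition}
\begin{definition}
$\Gamma$ is pre-embedded if its weights are positive and any two of its edges or rays either share an endpoint, where they make an angle greater than $60^\circ$, or are at distance greater than $2$.
\end{definition}

\subsection{The theorem}
\begin{theorem}
\label{thm-main}
Let $\Gamma$ be a balanced, non-degenerate weighted graph whose edges have even lengths. Then there is a smooth family $(M_t)_{0<t<\epsilon}$ of properly immersed CMC-1 surfaces such that:
\begin{enumerate}
\item As $t\to0$, $M_t$ tends to $M_0$ in Hausdorff distance on compact subsets of $\R^3$.
\item $M_t$ has the topology of the boundary of a tubular neighborhood of the abstract graph $\Gamma$.
\item Each ray $R_k$ gives a Delaunay end of $M_t$. Its weight is $8\pi t(\tau_k+o(1))$ and its axis tends to $R_k$.
\item $M_t$ is embedded whenever $\Gamma$ is pre-embedded.
\end{enumerate}
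\end{theorem}
\begin{remark}
A pre-embedded graph may have two rays with the same direction. An arbitrarily small tilt can make them cross, and for this reason they are excluded in \cite{BK}. We cover this case by showing that, when the weights are positive, the axes can be kept exactly parallel to the rays.
\end{remark}

\section{Background}
\subsection{Mean curvature and flux}
Let $f$ be an immersion of an oriented surface, with unit normal $\nu$, second fundamental form $\II$ and mean curvature $H$. The unit sphere $\S^2$ with its outward normal has $H=1$. Under the variation $w\nu$, the normal varies by $-\nabla w$ and $2(1-H)$ varies by
$$Lw=\Delta_f w+|\II|^2w.$$
On $\S^2$ this operator is $\Delta+2$, and its kernel consists of the linear functions $p\mapsto y\cdot p$.

The flux of $f$ along an oriented closed curve is $\int(f-\nu)\times df$. It does not change when $f$ is translated, and it rotates with $f$. Differentiating the integrand, we get for a compact domain $\Omega$
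\begin{equation}
\label{eq-stokes}
\int_{\partial\Omega}(f-\nu)\times df=\int_\Omega 2(1-H)\,\nu\,dA.
\end{equation}

\subsection{Delaunay surfaces}
These are the complete CMC-1 surfaces of revolution other than the sphere. Let $\bu$ be a unit vector along the axis, and orient a parallel as the boundary of the half which goes to infinity in the direction $-\bu$. Its flux is $\bu$ times a number called the weight. The weight equals $2\pi a(1-a)$, where $a$ is the neck radius, counted negatively for nodoids. A Delaunay end is an end which converges exponentially, in $C^2$, to one half of a Delaunay surface.

\subsection{A linear equation on the cylinder}
Let $Z=[-s_0,s_0]\times\S^1$, with coordinates $(s,\theta)$. The low part of a function on $Z$ is the sum of its Fourier terms of order $0$ and $1$ in $\theta$. The remainder is its high part.
\begin{lemma}
\label{lemma-cylinder}
Let $V:[-s_0,s_0]\to[0,2]$ be smooth and let $g\in C^{0,1/2}(Z)$. The equation
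$$w_{ss}+w_{\theta\theta}+Vw=g$$
has a unique solution $w\in C^{2,1/2}(Z)$ whose high part vanishes on $\partial Z$ and whose low part has given Cauchy data at $s=0$. If these data are bounded by $1$ and $|g|\leq\cosh\frac{4s}{3}$, then $|w|\leq C\cosh\frac{4s}3$ for an absolute constant $C$.
\end{lemma}
Proof: by scaling we may assume the two bounds. A real Fourier coefficient of order $k$ must solve $w_k''+(V-k^2)w_k=g_k$, where $|g_k|\leq2\cosh\frac{4s}3$.

If $k\geq2$ then $V-k^2<0$, so the Dirichlet problem has a unique solution and the maximum principle applies. Since
$$\left(\tfrac{d^2}{ds^2}+V-k^2\right)\cosh\tfrac{4s}3\leq\left(\tfrac{34}9-k^2\right)\cosh\tfrac{4s}3\leq-\tfrac{k^2}{18}\cosh\tfrac{4s}3,$$
we obtain $|w_k|\leq36k^{-2}\cosh\frac{4s}3$.

If $k\leq1$ we solve the Cauchy problem. The function $E=(w_k^2+w_k'^2)^{1/2}$ satisfies $EE'=(1+k^2-V)w_kw_k'+g_kw_k'$, and $|1+k^2-V|\leq2$. Hence $|E'|\leq E+|g_k|$. As $\frac43>1$, Gr\"onwall's inequality gives $E\leq C\cosh\frac{4s}3$.

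The Fourier series therefore converges uniformly to a weak solution with the stated bound. Its low part is $C^{2,1/2}$ by the differential equations. Its high part is $C^{2,1/2}$ by Schauder theory for the Dirichlet problem \cite[Chapter 6]{GT}.
\cqfd

\section{Strategy}
We regard the weights and directions of all edges and rays as free parameters. We join the spheres by catenoids of size about $t$, cutting off at distance $\sqrt t$ from their axes, and we do not yet fix the positions of the spheres. We then look for a perturbation which has flux $8\pi t\tau\bu$ through each neck, and mean curvature $1$ up to three unknown coefficients per sphere. By \eqref{eq-stokes}, these coefficients vanish when the forces do. The solution tells us the vector which separates any two consecutive spheres. Non-degeneracy lets us choose the parameters so that these vectors close up along the graph.

In a neck, the perturbation will be $O(t^{1/3}r^{4/3})$, where $r$ is the distance to the axis. An exponent above $1$ makes it small compared to the neck. An exponent below $2$ makes the crude gluing accurate enough.

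\section{Setup}
\label{section-setup}
\subsection{Parameters}
The spheres of $M_0$ are labelled by their place on the abstract graph. We call a sphere main if it belongs to a vertex, and intermediate otherwise. A contact is an ordered pair $e=(S,S')$ of spheres which are consecutive on an edge or a ray. We write $\bar e=(S',S)$, and $\cE_S$ is the set of contacts whose first sphere is $S$.

The parameter $\bx$ consists of a weight and a unit vector, $(\tau_{ij},\bu_{ij})$ or $(\tau_k,\bu_k)$, for each edge and each ray. It varies near the central value $\bx^0$ given by $\Gamma$, and a superscript $0$ indicates central values. For now the $\bu_{ij}$ are unrelated to the vertices.

For each edge or ray, choose a skew-symmetric matrix $A$ which depends smoothly on $\bx$, vanishes at $\bx^0$, and satisfies $\exp(A)\bu^0=\bu$. A contact $e=(S,S')$ inherits from its edge or ray a weight $\tau_e=\tau_{\bar e}$, a matrix $A_e=A_{\bar e}$, and a unit vector $\bu_e=-\bu_{\bar e}$ oriented from $S$ to $S'$.

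Throughout, $t>0$ is small. The letter $C$, and the constants in $O(\cdot)$, are independent of $t$, of $\bx$, and of the sphere or contact considered.

\subsection{The surface $\Sigma$}
For $e\in\cE_S$, parametrize a cap of $\S^2$ around $\bu_e^0$ by
$$p=\sigma\omega+\sqrt{1-\sigma^2}\,\bu_e^0,\qquad 0\leq\sigma\leq3\varepsilon.$$
Here $\omega=\omega(\theta)$ describes the unit circle orthogonal to $\bu_e^0$, with $\omega\times\omega_\theta=\bu_e^0$. We fix $\varepsilon<\frac16$ so small that the caps of each sphere are disjoint. Let $\Sigma_S$ be a copy of $\S^2$ in which each point $\bu_e^0$, $e\in\cE_S$, is replaced by the circle $\sigma=0$. Let $p:\Sigma_S\to\S^2$ be the projection.

For each contact $e=(S,S')$, glue $\Sigma_S$ to $\Sigma_{S'}$ along the corresponding circles, giving the coordinates $(-\sigma,\omega)$ to the point $(\sigma,\omega)$ of $\Sigma_{S'}$. The two caps form the neck $\cA_e=\{|\sigma|\leq3\varepsilon\}$, whose waist is $\{\sigma=0\}$. We obtain an oriented surface $\Sigma$, independent of $t$ and $\bx$. It has the topology required in Point 2 of Theorem \ref{thm-main}.

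Fix a smooth function $\eta:\R\to[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\kappa=\eta(|\sigma|/\varepsilon)$ on the necks and $\kappa=1$ elsewhere.

\subsection{The initial immersion}
For each contact put
$$a=a_e=4t\tau_e,\qquad b=b_e=\int_0^{\sqrt t}\frac{a\,dx}{\sqrt{x^2+a^2}}.$$
Define $X_S:\Sigma_S\to\R^3$ by $X_S=p$ outside the caps and by $X_S=r\omega+h\,\bu_e^0$ in the cap $e$, where
\begin{equation}
\label{eq-neck}
(r,h)=\Big(1-\eta\big(\tfrac{\sigma}{\sqrt t}\big)\Big)\left(\sqrt{\sigma^2+a^2},\;1-\int_{\sqrt t}^{\sigma}\frac{a\,dx}{\sqrt{x^2+a^2}}\right)+\eta\big(\tfrac{\sigma}{\sqrt t}\big)\left(\sigma,\sqrt{1-\sigma^2}\right).
\end{equation}
For $\sigma\geq2\sqrt t$ this is the sphere. For $\sigma\leq\sqrt t$ it is a catenoid whose waist has radius $|a|$ and height $1+b$. Both signs of $a$ are allowed.

The formula extends across the waist, and there $X_S-X_{S'}=2(1+b)\bu_e^0$. So the $X_S$ are local determinations of an immersion $X$ of $\Sigma$, defined up to translations. Its normal $\nu$ is globally defined and equals $p$ on the spherical parts.

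Let $\rho$ be a positive smooth function on $\Sigma$ which equals, on the necks, the value of $r$ at $\bx^0$. Outside the necks we take it independent of $t$, and the same on all intermediate spheres of an edge or ray. Let $\mu$ be the metric $\rho^{-2}|dX|^2$, computed at $\bx^0$. On a neck $\mu=ds^2+d\theta^2$, where $s$ is an odd increasing function of $\sigma$. We denote by $D_q$ the $\mu$-disk of a small fixed radius around $q\in\Sigma$.

\begin{proposition}
\label{prop-initial}
\begin{enumerate}
\item On each neck, $C^{-1}t\cosh s\leq\rho\leq Ct\cosh s$. At $\bx^0$, the function $V=\rho^2|\II|^2$ depends only on $s$ there and takes values in $[0,2]$.
\item On $D_q$, the maps $(X-X(q))/\rho(q)$ are uniformly immersive. Their derivatives of each order, in the point and in $\bx$, are bounded uniformly in $q$ and $t$.
\item $H(X)=1$ except where $|\sigma|\leq2\sqrt t$. There $H(X)$ and its derivatives of each order, with respect to $\mu$ and $\bx$, are uniformly bounded.
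\end{enumerate}
\end{proposition}
Proof: we inspect the three regions of \eqref{eq-neck}.
\begin{itemize}
\item For $\sigma\leq\sqrt t$ we have $H=0$, $\sigma=|a^0|\sinh s$, $\rho=|a^0|\cosh s$, $V=2/\cosh^2s$ and $(r_s,h_s)=\rho\,(\sigma,-a)/\sqrt{\sigma^2+a^2}$.
\item For $\sigma\geq2\sqrt t$ we have $H=1$, $\rho=\sigma$ and $V=2\sigma^2$.
\item In between, $(r,h)=(\sigma,1)+O(t)$, with all derivatives in $\sigma/\sqrt t\in[1,2]$ and $\bx$. After dilation by $t^{-1/2}$, the surface is within $O(\sqrt t)$ of a flat annulus. So the curvatures of $X$ are $O(1)$, with their derivatives, and $V=O(t)$.
\end{itemize}
In the last two regions $ds/d\sigma=\sigma^{-1}(1+O(\sigma^2))$, so $s=\log(\sigma/t)+O(1)$. The three points follow.
\cqfd

\subsection{Functional spaces}
For a function $u$ on $\Sigma$, let
$$\|u\|_{k,\beta}=\sup_{q\in\Sigma}\rho(q)^{-\beta}\|u\|_{C^{k,1/2}(D_q,\mu)}.$$
We use two Banach spaces.
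\begin{itemize}
\item $\cX$ consists of triples $\xi=(w,y,\lambda)$, where $w$ is a function and $y=(y_e)$, $\lambda=(\lambda_S)$ are families of vectors of $\R^3$. Its norm is $\|w\|_{2,4/3}+\sup|y_e|+\sup|\lambda_S|$.
\item $\cY$ consists of pairs $\gamma=(g,c)$, where $g$ is a function and $c=(c_e)$ is a family of vectors with $c_{\bar e}=-c_e$. Its norm is $\|g\|_{0,-2/3}+\sup|c_e|$.
\end{itemize}
These spaces do not depend on $t$, and the norms for neighbouring values of $t$ are uniformly equivalent. We view $y$ as equal to $y_e$ on the cap $e$, and $\lambda$ as equal to $\lambda_S$ on $\Sigma_S$. The restriction of $\xi$ or $\gamma$ to $\Sigma_S$ is understood to include $\lambda_S$ and the $y_e$, $c_e$ with $e\in\cE_S$.

\subsection{The perturbed immersion}
Define $Q_S:\Sigma_S\to SO(3)$ as follows. If $S$ is a main sphere, $Q_S$ is $\exp((1-\kappa)A_e)$ on the cap $e$ and the identity outside the caps. If $S$ is intermediate, $Q_S$ is the constant $\exp(A_e)$, which is the same for its two contacts. For $\xi\in\cX$ put
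\begin{equation}
\label{eq-f}
f_S=Q_S\big(X_S+w\nu+(1-\kappa)y\big)\quad\mbox{on }\Sigma_S.
\end{equation}
Near the waist of $e=(S,S')$, the difference $f_S-f_{S'}$ is the constant vector
\begin{equation}
\label{eq-d}
\bd_e=2(1+b_e)\bu_e+\exp(A_e)(y_e-y_{\bar e}).
\end{equation}
So we again have a map $f$ on $\Sigma$ defined up to translations. Its mean curvature and fluxes are well defined as soon as it is an immersion.

\section{The Mean Curvature Problem}
\label{section-mean}
\subsection{Formulation}
Let $\Phi_e=-\Phi_{\bar e}$ be the flux of $f$ along the waist of $e\in\cE_S$, oriented as a boundary of $\Sigma_S$. This is the direction of decreasing $\theta$. We want to solve
\begin{equation}
\label{pb-mean}
\left\{\begin{array}{ll}
2(1-H(f))=\kappa\,\lambda\cdot p&\mbox{on }\Sigma,\\
\Phi_e=8\pi t\,\tau_e\bu_e&\mbox{for every contact }e.
\end{array}\right.
\end{equation}
\begin{proposition}
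\label{prop-lambda}
Let $\xi$ solve \eqref{pb-mean}, with $\|\xi\|$ and $|\bx-\bx^0|$ small. If $\sum_{e\in\cE_S}\tau_e\bu_e=0$, then $\lambda_S=0$.
\end{proposition}
Proof: by \eqref{eq-stokes}, $\int_{\Sigma_S}\kappa\,(\lambda_S\cdot p)\,\nu_f\,dA_f=\sum_{e\in\cE_S}\Phi_e=0$. Take the scalar product with $\lambda_S$. On the support of $\kappa$ the map $f_S$ is $C^1$-close to $p$. So the resulting quadratic form in $\lambda_S$ is close to $\int_{\S^2}\kappa\,(\lambda_S\cdot p)^2$, which is positive definite.
\cqfd

Problem \eqref{pb-mean} reads $\cF=0$, where
$$\cF(t,\bx,\xi)=\Big(2(1-H(f))-\kappa\,\lambda\cdot p,\;\;t^{-4/3}\big(\exp(-A_e)\Phi_e-2\pi a_e\bu_e^0\big)_e\Big)\in\cY.$$
On a waist, $\nu=\sgn(a)\omega$, $X_\theta=|a|\omega_\theta$, and $X_s\times X_\theta=a^2\nu$ at $\bx^0$. Hence for $\xi=0$
\begin{equation}
\label{eq-flux0}
\exp(-A_e)\Phi_e=\int_0^{2\pi}(\nu-X)\times X_\theta\,d\theta=2\pi(a-a^2)\bu_e^0.
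\end{equation}
After an integration by parts, the derivative of $\Phi_e$ with respect to $w$ at $(\bx^0,0)$ is
\begin{equation}
\label{eq-flux1}
\begin{aligned}
\Phi'_e(w)&=\int_0^{2\pi}\big[-\nabla w\times X_\theta+w\,\nu\times(\nu_\theta-2X_\theta)\big]d\theta\\
&=\int_0^{2\pi}\big[(1-2a)\,w\,\bu_e^0-\sgn(a)\,w_s\,\omega\big]d\theta.
\end{aligned}
\end{equation}

\subsection{Estimates}
\begin{proposition}
\label{prop-estimates}
For $|\bx-\bx^0|$ and $\|\xi\|$ less than a constant independent of $t$, the map $f$ is an immersion, $\cF$ is smooth in $(t,\bx,\xi)$, and:
\begin{enumerate}
\item $\|\cF(t,\bx,0)\|+\|\partial_\bx\cF(t,\bx,0)\|\leq Ct^{1/3}$.
\item $\|\partial_\xi\cF\|+\|\partial^2_\xi\cF\|+\|\partial_\bx\partial_\xi\cF\|\leq C$.
\end{enumerate}
\end{proposition}
Proof: let first $\xi=0$. Where $Q_S$ is not locally constant, $f_S=Q_S\,p$ is an immersion into $\S^2$. So $H(f)=H(X)$ everywhere. By Proposition \ref{prop-initial}, the first component of $\cF$ and its $\bx$-derivative are bounded, and are supported where $\rho^{2/3}\leq Ct^{1/3}$. By \eqref{eq-flux0}, the second component and its $\bx$-derivative are $O(t^{2/3})$. This proves Point 1.

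Now fix $q\in\Sigma$. If $\kappa=0$ on $D_q$, then $Q_S$ and $y$ act there by a rigid motion and can be ignored. Otherwise $\rho(q)\geq C^{-1}$. Moreover
$$\|w/\rho(q)\|_{C^{2,1/2}(D_q)}\leq\rho(q)^{1/3}\|w\|_{2,4/3}.$$
Dilate by $1/\rho(q)$ and use Point 2 of Proposition \ref{prop-initial}. We find that $f$ is an immersion on $D_q$ and that
$$H(f)=\rho(q)^{-1}\,\cH_q\big(\bx,w/\rho(q),y\big).$$
Here $\cH_q$ is a smooth map into $C^{0,1/2}(D_q)$, with derivatives of each order bounded independently of $q$ and $t$. Each differentiation in $w$ brings a factor $\rho(q)^{1/3}$. So every derivative of $H(f)$ which involves $w$ is $O(\rho(q)^{-2/3})$. The same holds for derivatives involving $y$ or $\lambda$, which vanish unless $\rho(q)\geq C^{-1}$.

Likewise $\exp(-A_e)\Phi_e$ is $t$ times a smooth function of $(\bx,w/t)$ with uniformly bounded derivatives. So its derivatives involving $w$ are $O(t^{4/3})$. This proves Point 2.

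Finally, the restriction of $\cF$ to each $\Sigma_S$ is smooth in $(t,\bx,\xi)$. Only finitely many different maps occur as $S$ varies, so $\cF$ is smooth.
\cqfd

\subsection{The linearized problem}
Let $L$ be the Jacobi operator of $X$ at $\bx^0$, and let $\cL=\partial_\xi\cF(t,\bx^0,0)$. The variation $(1-\kappa)y$ changes $H$ only where $\kappa$ is not locally constant. There $X$ is the unit sphere, so only the normal component counts. Thus
$$\cL\xi=\Big(Lw+(\Delta+2)\big((1-\kappa)\,y\cdot p\big)-\kappa\,\lambda\cdot p,\;\;t^{-4/3}\big(\Phi'_e(w)\big)_e\Big),$$
where $\Delta$ is the Laplacian of $\S^2$.
\begin{proposition}
\label{prop-linear}
There is a linear operator $G:\cY\to\cX$, depending smoothly on $t$, such that $\|G\|\leq C$ and $\|\cL G-{\rm id}\|\leq Ct^{1/3}$.
\end{proposition}
Proof: let $\gamma=(g,c)$ have norm at most $1$.
\medskip

{\em Step 1: the necks.} On $\cA_e$ we solve $Lw_1=g$, requiring that the high part of $w_1$ vanishes on $\partial\cA_e$ and that, on the waist,
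$$\Phi'_e(w_1)=t^{4/3}c_e,\qquad\int_0^{2\pi}\partial_sw_1\,d\theta=0,\qquad\int_0^{2\pi}w_1\,\omega\,d\theta=0.$$
This is the same problem for $e$ and for $\bar e$. By \eqref{eq-flux1}, these conditions amount to prescribing Cauchy data of size $O(t^{4/3})$ for the low part. By Proposition \ref{prop-initial}, $\rho^2L=\partial_s^2+\partial_\theta^2+V$ with $0\leq V\leq 2$, and $|\rho^2g|\leq Ct^{4/3}\cosh\frac{4s}3$. Lemma \ref{lemma-cylinder} gives a unique solution, and $|w_1|\leq C\rho^{4/3}$. Interior Schauder estimates on the disks $D_q$ then give $\|(1-\kappa)w_1\|_{2,4/3}\leq C$.
\medskip

{\em Step 2: the spheres.} The function $\psi=g-L((1-\kappa)w_1)$ vanishes for $|\sigma|\leq\varepsilon$. So its restriction to $\Sigma_S$ is a function on $\S^2$, bounded in $C^{0,1/2}$. There is a unique $\lambda_S$ for which $\psi+\kappa\,\lambda_S\cdot p$ is orthogonal to the linear functions. There is then a unique $\varphi$, orthogonal to the linear functions, with
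$$(\Delta+2)\varphi=\psi+\kappa\,\lambda_S\cdot p.$$
We have $|\lambda_S|+\|\varphi\|_{C^{2,1/2}(\S^2)}\leq C$.
\medskip

{\em Step 3: the translations.} For $e\in\cE_S$ put $y_e=\varphi(\bu_e^0)\bu_e^0+\nabla\varphi(\bu_e^0)$, so that $|y_e|\leq C$. The function
$$\varphi_0=\varphi-(1-\kappa)\,y\cdot p$$
solves $(\Delta+2)\varphi_0=0$ for $\sigma<\varepsilon$. It vanishes at $\bu_e^0$ together with its gradient. By interior estimates and Taylor's formula, $\|\varphi_0\|_{C^{2,1/2}(D_q)}\leq C\rho(q)^2$ for $q$ outside the regions $|\sigma|<\sqrt t$. Let $\zeta=\eta(|\sigma|/(2\sqrt t))$ on the necks and $\zeta=1$ elsewhere. Define
$$G\gamma=\big((1-\kappa)w_1+\zeta\varphi_0,\;y,\;\lambda\big).$$
Then $\|G\gamma\|\leq C$. On the support of $\zeta$ we have $L=\Delta+2$, and $\zeta=1$ on the support of $(\Delta+2)\varphi_0$. Therefore
$$\cL G\gamma-\gamma=\big(2\nabla\zeta\cdot\nabla\varphi_0+\varphi_0\Delta\zeta,\;0\big).$$
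This function is bounded in each $C^{0,1/2}(D_q)$ and is supported where $2\sqrt t\leq|\sigma|\leq4\sqrt t$. So its norm is $O(t^{1/3})$.

In the coordinates $(\sigma,\theta)$, Step 1 inverts an isomorphism between fixed Banach spaces, and this isomorphism depends smoothly on $t$. The other steps involve $t$ only through $L$ and $\zeta$. So $G$ is smooth in $t$.
\cqfd

\begin{remark}
\label{remark-local}
The restriction of $G\gamma$ to $\Sigma_S$ depends only on the restrictions of $\gamma$ to $\Sigma_S$ and to the adjacent pieces. The restriction of $\cF(t,\bx,\xi)$ to $\Sigma_S$ depends only on that of $\xi$.
\end{remark}

\subsection{Solution of the Mean Curvature Problem}
\begin{proposition}
\label{prop-solution}
For $t$ small and $\bx$ in a fixed neighborhood of $\bx^0$, Problem \eqref{pb-mean} has a solution $\xi(t,\bx)$ which is smooth in $(t,\bx)$ and satisfies $\|\xi\|+\|\partial_\bx\xi\|\leq Ct^{1/3}$.
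\end{proposition}
Proof: let $T(\gamma)=\gamma-\cF(t,\bx,G\gamma)$. By Propositions \ref{prop-estimates} and \ref{prop-linear},
$$\|T(0)\|\leq Ct^{1/3},\qquad\|dT(\gamma)\|\leq C\big(t^{1/3}+|\bx-\bx^0|+\|\gamma\|\big).$$
So $T$ is a $\frac12$-contraction of a small ball of $\cY$, whose radius is independent of $t$. Its fixed point $\gamma$ satisfies
\begin{equation}
\label{eq-iteration}
\|\gamma-T^j(0)\|\leq Ct^{1/3}2^{-j}\qquad\mbox{for }j\geq0.
\end{equation}
It is smooth in $(t,\bx)$, by uniqueness and the Implicit Function Theorem. Moreover
$$\|\partial_\bx\gamma\|\leq2\|\partial_\bx\cF(t,\bx,G\gamma)\|\leq C(t^{1/3}+\|\gamma\|)\leq Ct^{1/3}.$$
Take $\xi=G\gamma$.
\cqfd

\section{The Closing Problem}
So far we have used neither balancing nor non-degeneracy. We now let the vertices $\bv=(\bv_i)$ vary, while $\ell_{ij}$ keeps denoting the original lengths. With $\xi=\xi(t,\bx)$ in \eqref{eq-d}, define
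$$\Psi_t(\bv,\bx)=\Big(\big(\force_i(\bx)\big)_{1\leq i\leq N},\;\big(\bv_j-\bv_i-\textstyle\sum_e\bd_e\big)_{(i,j)\in I}\Big).$$
The sum runs over the $\ell_{ij}/2$ contacts leading from $\bv_i$ to $\bv_j$.
\begin{proposition}
\label{prop-closing}
For $t$ small, $\Psi_t$ has a zero $(\bv(t),\bx(t))$ which is smooth in $t$ and tends to $(\bv^0,\bx^0)$ as $t\to0$. If all weights are positive, it can be chosen with $\tau_k(t)=\tau_k^0$ and $\bu_k(t)=\bu_k^0$ for every ray.
\end{proposition}
Proof: both $b_e$ and $\partial_\bx b_e$ are $O(t|\log t|)$. By Proposition \ref{prop-solution}, $\Psi_t$ therefore converges in $C^1$ to
$$\Psi_0(\bv,\bx)=\big((\force_i(\bx)),\;(\bv_j-\bv_i-\ell_{ij}\bu_{ij})\big).$$
This map vanishes at the central value because $\Gamma$ is balanced.

We claim that $d\Psi_0$ is onto there. Along a deformation of the graph, in which the $\bu_{ij}$ follow the vertices, the $(i,j)$ component varies by $\bu_{ij}$ times the variation of the length. By non-degeneracy, the image thus contains every vector whose $(i,j)$ components are parallel to the $\bu_{ij}$. Varying the $\bu_{ij}$ alone supplies the orthogonal directions.

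Restrict $\Psi_t$ to a submanifold through the central value on which $d\Psi_0$ is an isomorphism. By the Inverse Function Theorem, for small $t$ it has a unique zero in a fixed small ball, and its differential there is invertible. This zero is smooth in $t$ and tends to the central value.
\medskip

Suppose now that the weights are positive, and freeze $\tau_k$ and $\bu_k$. The sum of the $\force_i$ over a component of $\Gamma$ involves only the rays, so it remains zero. Thus $\Psi_t$ takes values in the subspace $W$ defined by these conditions. To repeat the argument above, we only need the image of the restricted differential to be $W$.

Use $F_{ij}=\tau_{ij}\bu_{ij}$ as coordinates. Then $\dot\bu_{ij}=\dot F_{ij}^\perp/\tau_{ij}$, where $\perp$ is the component orthogonal to $\bu_{ij}$. A covector $((\alpha_i),(\beta_{ij}))$ annihilates the image if and only if
$$\alpha_i-\alpha_j=\frac{\ell_{ij}}{\tau_{ij}}\beta_{ij}^\perp\ \mbox{ for }(i,j)\in I\qquad\mbox{and}\qquad\sum_I\beta_{ij}\cdot(\dot\bv_j-\dot\bv_i)=0\ \mbox{ for all }\dot\bv.$$
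Taking $\dot\bv=\alpha$ gives $\sum\ell_{ij}\tau_{ij}^{-1}|\beta_{ij}^\perp|^2=0$. Hence $\beta_{ij}^\perp=0$, and $\alpha$ is constant on each component. Then $(0,\beta)$ satisfies the same conditions. It also annihilates the variations of the rays, which affect only the forces. Since the full differential is onto, $\beta=0$. So the image is $W$.
\cqfd

From now on $\bx=\bx(t)$. Let $\bv_S=\bv_i(t)$ for the main sphere at the $i$-th vertex. Define the other centers by $\bv_{S'}=\bv_S+\bd_e$ for $e=(S,S')$, which is consistent because $\Psi_t=0$. Then
$$f_t=\bv_S+f_S\quad\mbox{on }\Sigma_S$$
is a single-valued immersion of $\Sigma$.

The hypothesis of Proposition \ref{prop-lambda} holds at main spheres because the forces vanish. It holds at intermediate spheres because their two terms cancel. Hence $H(f_t)=1$. This is an elliptic equation for $w$, with coefficients smooth in the point and in $t$. Also $t\mapsto w$ is smooth into $C^{2,1/2}$. By elliptic regularity, applied to $w$ and its $t$-derivatives, $f_t(q)$ is smooth in $(t,q)$. We let $M_t$ be the immersed surface $f_t(\Sigma)$.

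\section{Geometry of $M_t$}
\subsection{Delaunay ends}
Fix a ray $R_k$, starting at $\bv_i$, and let $S_0,S_1,\dots$ be its spheres.
\begin{proposition}
\label{prop-ends}
The corresponding end of $M_t$ is a Delaunay end of weight $8\pi t\tau_k(t)$. Its axis has direction $\bu_k(t)$ and passes through $\bv_i(t)+\bz$, where $\bz=O(t^{1/3})$. Moreover, for a vector $\bd^D=(2+o(1))\bu_k(t)$,
\begin{equation}
\label{eq-centers}
\bv_{S_m}=\bv_i(t)+\bz+m\,\bd^D+O(t^{1/3}2^{-m})\qquad\mbox{for }m\geq0.
\end{equation}
\end{proposition}
Proof: apply Sections \ref{section-setup} and \ref{section-mean} to a bi-infinite chain $(S_m)_{m\in\Z}$ of intermediate spheres, all of whose contacts $(S_m,S_{m+1})$ carry the data of $R_k$. We mark the resulting objects with a superscript $D$.

The shift $m\mapsto m+1$ and the rotations about $\bu_k^0$ act on $\Sigma^D$, and hence on $\cX^D$ and $\cY^D$; rotations also act on the vectors $y_e$, $\lambda_S$, $c_e$. They commute with $\cF^D$ and $G^D$, because all cutoffs depend on $\sigma$ only and all normalizations in Proposition \ref{prop-linear} are invariant. So the iterates $(T^D)^j(0)$ are invariant, and so is $\xi^D$.

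Consequently the $f^D_{S_m}$ are all the same map, and it parametrizes a surface of revolution about $\R\bu_k(t)$. The vectors \eqref{eq-d} are all equal to one vector $\bd^D=(2+o(1))\bu_k(t)$. By Proposition \ref{prop-lambda}, the maps $m\bd^D+f^D_{S_m}$ form a periodic CMC-1 surface of revolution, with flux $8\pi t\tau_k(t)\bu_k(t)$. This is a Delaunay surface of weight $8\pi t\tau_k(t)$.

For $m\geq1$, the pieces $\Sigma_{S_m}$ of $\Sigma$ and $\Sigma^D$ are identical. By Remark \ref{remark-local} and induction on $j$, the iterates $T^j(0)$ and $(T^D)^j(0)$ agree on $\Sigma_{S_m}$ for $m>j$. Their images under $G$ and $G^D$ agree there for $m>j+1$. Taking $j=m-2$ in \eqref{eq-iteration}, we get
$$\xi-\xi^D=O(t^{1/3}2^{-m})\quad\mbox{on }\Sigma_{S_m}.$$
(For $m=1$ this follows from Proposition \ref{prop-solution}.) Hence $f_{S_m}-f^D_{S_m}$ decays exponentially in $C^2$. By \eqref{eq-d}, we also have $\bd_{(S_m,S_{m+1})}-\bd^D=O(t^{1/3}2^{-m})$ for $m\geq0$. Summing gives \eqref{eq-centers}. So $f_t$ converges exponentially to the above Delaunay surface translated by $\bv_i(t)+\bz$.
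\cqfd

This proves Point 3 of Theorem \ref{thm-main}.

\subsection{Convergence to $M_0$}
\label{section-convergence}
By \eqref{eq-neck}, \eqref{eq-f} and Proposition \ref{prop-solution}, $f_S\to p$ uniformly on $\Sigma_S$ as $t\to0$. The convergence is $C^1$ away from the waists, and it is uniform in $S$. Each $\bv_S$ tends to the center of $S$. Along a ray, \eqref{eq-centers} gives $|\bv_{S_m}|\geq m-C$. So $f_t$ is proper, and a compact set meets only finitely many of the pieces $f_t(\Sigma_S)$, independently of $t$. Point 1 follows.

\subsection{Embeddedness}
Let $\Gamma$ be pre-embedded. We use the solution of Proposition \ref{prop-closing} for which the $\bu_k$ are fixed.
\begin{claim}
\label{claim-far}
There is $\delta>0$ such that, for small $t$, $|\bv_S-\bv_{S'}|\geq2+\delta$ whenever $S$ and $S'$ are distinct and not consecutive.
\end{claim}
Proof: by \eqref{eq-centers}, each $\bv_S$ is within $o(1)$ of a point of the original graph, uniformly in $S$. This point is the center of $S$ for a sphere on an edge or at a vertex, and $\bv_i^0+m\bd^D$ for the $m$-th sphere of a ray. It suffices to bound the distances between these points. Note that every sphere lies on an edge or ray, since a graph with an isolated vertex is degenerate.

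If $S$ and $S'$ lie on the same edge or ray, the distance is at least $4-o(1)$. If they lie on two which have no common endpoint, it is at least a constant greater than $2$. Otherwise they lie on two which meet at an angle $\vartheta>60^\circ$, and both points are at distance at least $2-o(1)$ from the common vertex. Their distance is then at least $(4-o(1))\sin\frac\vartheta2$, and $4\sin\frac\vartheta2>2$.
\cqfd

Suppose that, along a sequence $t\to0$, there are points $q\neq q'$ with $f_t(q)=f_t(q')$. We pass to subsequences freely. By Claim \ref{claim-far} and Section \ref{section-convergence}, these points lie in equal or consecutive pieces. In the first case $p(q)$ and $p(q')$ have the same limit, and by $C^1$ convergence it must be one of the $\bu_e^0$. In the second case the two limit spheres meet only at their point of tangency. Either way, $q$ and $q'$ lie in one neck $\cA_e$, and $\sigma\to0$ at both points.

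In this region $f_t$ is, up to a rigid motion,
$$X+w\nu,\qquad\mbox{with}\qquad X=r\omega-z\,\bu_e^0\quad\mbox{and}\quad|w|\leq Ct^{1/3}\rho^{4/3}.$$
Here $z$ is odd in $\sigma$ and equals $1+b-h$ for $\sigma\geq0$. Since $r/\rho\to1$ and $w=o(\rho)$, we get $\rho(q)/\rho(q')\to1$. By Proposition \ref{prop-initial}, $|s(q)|-|s(q')|$ is bounded. Two cases remain.
\begin{itemize}
\item $s(q)-s(q')$ is bounded. Consider $(X+w\nu-X(q))/\rho(q)$ as a function of $(s-s(q),\theta)$. It converges in $C^1$ on compact sets to an embedding: a catenoid if $s(q)$ is bounded, and a punctured plane if $|s(q)|\to\infty$. So it is eventually injective on each compact set, a contradiction.
\item $s(q)\to+\infty$ and $s(q')\to-\infty$, or the reverse. Recall that $a>0$. If $0\leq\sigma(q)\leq\sqrt t$, then at $q$ we have $|w|\leq Ct$, while $z/t=4\tau_e\operatorname{arcsinh}(\sigma/a)\to\infty$. If $\sigma(q)\geq\sqrt t$, then \eqref{eq-neck} gives $z\geq b$, and $z\geq b+\sigma^2/2$ for $\sigma\geq2\sqrt t$. As $b\geq C^{-1}t|\log t|$, we get $z\geq C^{-1}(t|\log t|+\sigma^2)$. On the other hand,
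$$|w|\leq Ct^{1/3}\sigma^{4/3}\leq C|\log t|^{-1/3}\,(t|\log t|+\sigma^2).$$
In both situations $|w|<|z|$ at $q$, and the same holds at $q'$. So the two images lie strictly on opposite sides of the plane $z=0$, a contradiction.
\end{itemize}
Hence $f_t$ is injective for small $t$. Being a proper immersion, it is an embedding. This proves Point 4 and completes the proof of Theorem \ref{thm-main}.
\cqfd

\begin{thebibliography}{99}
\bibitem{BK}
C. Breiner, N. Kapouleas:
{\em Embedded constant mean curvature surfaces in Euclidean three-space.}
Math. Ann. 360 (2014), 1041--1108.
\bibitem{BM}
A. Butscher, R. Mazzeo:
{\em CMC hypersurfaces condensing to geodesic segments and rays in Riemannian manifolds.}
arXiv:0812.3133.
\bibitem{CT}
H. Chen, M. Traizet:
{\em Stacking disorder in periodic minimal surfaces.}
arXiv:1908.06276.
\bibitem{connelly}
R. Connelly:
{\em Rigidity and energy.}
Invent. Math. 66 (1982), 11--33.
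\bibitem{GT}
D. Gilbarg, N. Trudinger:
{\em Elliptic partial differential equations of second order.}
Second edition, Springer (1983).
\bibitem{kapouleas}
N. Kapouleas:
{\em Complete constant mean curvature surfaces in Euclidean three-space.}
Ann. of Math. 131 (1990), 239--330.
\bibitem{kleene}
S. Kleene:
{\em Constant mean curvature surfaces with prescribed finite topologies.}
arXiv:2309.08344.
\bibitem{KKS}
N. Korevaar, R. Kusner, B. Solomon:
{\em The structure of complete embedded surfaces with constant mean curvature.}
J. Diff. Geom. 30 (1989), 465--503.
\bibitem{MP}
R. Mazzeo, F. Pacard:
{\em Constant mean curvature surfaces with Delaunay ends.}
Comm. Anal. Geom. 9 (2001), 169--237.
\bibitem{MPP}
R. Mazzeo, F. Pacard, D. Pollack:
{\em Connected sums of constant mean curvature surfaces in Euclidean 3 space.}
J. Reine Angew. Math. 536 (2001), 115--165.
\bibitem{MT}
F. Morabito, M. Traizet:
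{\em Non-periodic Riemann examples with handles.}
arXiv:1011.6539.
\bibitem{traizet}
M. Traizet:
{\em Opening nodes and the DPW method.}
arXiv:1808.01366.
\bibitem{coplanar}
M. Traizet:
{\em Opening nodes in the DPW method: co-planar case.}
arXiv:2008.07461.
\end{thebibliography}
\end{document}
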